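\documentclass[draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ein}{\mathcal{E}_{\mathrm{i}}}
\newcommand{\eout}{\mathcal{E}_{\mathrm{o}}}
\newcommand{\mincut}{\textrm{min-cut}}
\newcommand{\lcut}{\textrm{layer-cut}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\tikzstyle{vertex}=[draw,circle,fill=gray!30,minimum size=6pt,inner sep=0pt]

\begin{document}
\title{A Layered Cut-Set Bound on Network Function Computation}
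\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero-error computation of a function of several sources at the
sink of a directed acyclic network. The cut-set bound of Huang, Tan, Yang and
Guang on the computing capacity, and its improvement by Guang, Yeung, Yang and
Li, compare a number of distinguishable inputs with the total size of a cut.
We instead divide the cut into layers according to the sources that reach its
edges, and bound the capacity by the value of a single-letter game with one
round per layer. The bound holds for every network and every target function,
is computable to any accuracy, and is never weaker than the two bounds above.
It equals the capacity, for every target function, when any number of relays
observe nested sets of sources. Two such relays were treated recently by Zhang,
Yang and Guang. We show that each additional layer can improve the bound by an
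arbitrarily large factor. Moreover, we prove that the capacity for the binary
maximum over the reverse butterfly network lies between $5/3$ and $1.98$, so
that the previous upper bound $2$ cannot be approached.
\end{abstract}

\section{Introduction}

In network function computation, a sink node needs the values of a
\emph{target function} whose arguments are generated at different source
nodes. We use the model of \cite{Appuswamy11}. The network is directed and
acyclic, its links are noiseless and have unit capacity, its nodes may code
over long blocks, and the sink must be correct on every input. The
\emph{computing capacity} is the supremum of the number of function values
delivered per use of the network.

Huang, Tan, Yang and Guang \cite{HTYG} corrected the cut-set bounds of
\cite{Appuswamy11,Kowshik12} and obtained an upper bound valid for all networks
and target functions. Guang, Yeung, Yang and Li \cite{GYYL} sharpened it using
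strong partitions of a cut set. To our knowledge theirs is still the best
general bound; see \cite{GYZ25,ZF26} for recent accounts. It is not tight for
certain arithmetic sums \cite{GZ,ZGYNB}. Very recently, Zhang, Yang and Guang
\cite{ZYG} determined, for an arbitrary function, the rate region of a system
of two encoders, one of which sees both sources while the other sees only one.
We review these results in Section~\ref{sec:previous}.

In Section~\ref{sec:bound} we prove a general upper bound that contains both
the bound of \cite{GYYL} and the converse of \cite{ZYG}
(Theorems~\ref{thm:main} and~\ref{thm:simple}). A cut is divided into layers.
An adversary chooses the distribution of the sources one layer at a time, and
after each choice a coder decides what that layer reveals. One layer already
suffices for the bound of \cite{GYYL}, and two layers give the formula of
\cite{ZYG}. With $m$ layers we obtain the exact capacity for $m$ relays that
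observe nested sets of sources (Theorem~\ref{thm:nested}). The bound with $m$
layers can be smaller than the bound with fewer layers by an arbitrarily large
factor (Theorem~\ref{thm:gap}). In particular, applying \cite{GYYL} and
\cite{ZYG} to every cut does not approximate our bound within any constant.

Several ingredients are classical. An auxiliary variable made of a message and
the past inputs appears in source coding with a helper \cite{AK,Wyner}. An
adversary who controls a source appears in \cite{Berger}, and inputs are coupled
coordinate by coordinate in the tensorization of reverse Brascamp--Lieb
inequalities \cite{LCCV}. Our codes use type covering \cite{CK}.

Section~\ref{sec:further} treats the binary maximum over the reverse butterfly
network. For this example it was shown in \cite{GYYL} that no code attains the
upper bound $2$, and it was left open whether codes can approach it. We show,
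by a separate argument, that they cannot.

\section{Limitations of the Previous Bounds}
\label{sec:previous}

This section fixes the notation, states the results we compare against, and
gives an example on which they are far from the capacity.

\subsection{Function-Computing Network Codes}

A network $\mN=(G,S,\rho)$ consists of a finite directed acyclic graph $G$,
possibly with parallel edges, a set $S=\{\sigma_1,\dots,\sigma_s\}$ of sources
without incoming edges, and a sink $\rho\notin S$. Every node lies on a path
from a source to $\rho$. The edges entering and leaving a node $v$ form the
sets $\ein(v)$ and $\eout(v)$.

The target function is a nonconstant map $f$ on $\mA^S$, where $\mA$ is a finite
alphabet. The restriction of $x\in\mA^S$ to $J\subseteq S$ is written $x_J$. A
\emph{block} is a $k\times s$ matrix $\bx$ over $\mA$ whose $i$th column is
generated at $\sigma_i$. Functions of a single input are applied to a block row
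by row.

Let $\mB$ be the finite edge alphabet. A $(k,n)$ code places a word
$g_e(\bx)\in\mB^n$ on each edge $e$. If $e$ leaves a source, this word is a
function of the column of that source. Otherwise it is a function of the words
entering the tail of $e$. We write $g_C=(g_e:e\in C)$. The code \emph{computes}
$f$ if $g_{\ein(\rho)}(\bx)$ determines $f(\bx)$ for all $\bx$, and its rate is
$\frac kn\log_{|\mB|}|\mA|$. The computing capacity $\mC(\mN,f)$ is the
supremum of the rates of such codes.

Unless stated otherwise, logarithms and entropies are taken to base $|\mA|$. We
put $[N]=\{1,\dots,N\}$ and $1/0=\infty$, and $h$ is the binary entropy function
in bits.

\subsection{Cut Sets}

For an edge set $C$, let $K_C$ be the set of sources having a path to $\rho$
that meets $C$. Let $I_C$ be the set of sources all of whose paths to $\rho$
meet $C$, and let $J_C=K_C\setminus I_C$. Then $g_C(\bx)$ depends only on
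$\bx_{K_C}$. We call $C$ a \emph{cut set} if $I_C\ne\emptyset$. For a cut set
$C$ and $x\in\mA^S$, define the \emph{residual function}
\[
 \phi_C(x)=f(x_{K_C},\,\cdot\,),
\]
which is a function on $\mA^{S\setminus K_C}$. When $x_{J_C}=a_J$ is fixed, the
values of $\phi_C$ correspond to the $(I_C,J_C,a_J)$-equivalence classes of
\cite{HTYG}. The following observation is from \cite{HTYG}; see also
\cite{GYYL}.

\begin{lemma}\label{lem:HTYG}
Let $C$ be a cut set and consider a code that computes $f$. If
$g_C(\bx)=g_C(\bx')$ and $\bx_{J_C}=\bx'_{J_C}$, then
$\phi_C(\bx)=\phi_C(\bx')$.
\end{lemma}
\begin{IEEEproof}
Take any $z\in\mA^{S\setminus K_C}$ and write it into every row of both blocks.
This does not affect $g_C$, and the blocks now agree outside $I_C$. Call an edge
live if it belongs to $C$ or begins a path to $\rho$ that avoids $C$. The tail
of a live edge outside $C$ is either a source outside $I_C$ or a non-source node
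whose incoming edges are all live. By induction along a topological order, each
live edge carries the same word for both blocks. All edges of $\ein(\rho)$ are
live, so the two blocks have the same values of $f$.
\end{IEEEproof}

\subsection{The Previous Upper Bounds}
\label{sec:prevbounds}

Let $W_{C,f}$ be the largest number of values that $\phi_C$ takes with
$x_{J_C}$ fixed. The bound of \cite[Theorem~1]{HTYG} is
\[
 \mincut_{\rm H}(\mN,f)=\min_C\frac{|C|}{\log W_{C,f}},
\]
where $C$ ranges over the cut sets.

A partition $\{D_1,\dots,D_r\}$ of $C$ into cut sets is \emph{strong} if
$I_{D_i}\cap K_{D_j}=\emptyset$ for $i\ne j$. Put $J=J_C$ and
$L=I_C\setminus\bigcup_iI_{D_i}$, and fix $a_J\in\mA^J$ and $a_L\in\mA^L$. Call
two values of $x_{I_{D_i}}$ equivalent if replacing one by the other never
changes $f$ while $x_J=a_J$ and $x_L=a_L$. For an $(I_C,J,a_J)$-equivalence
class $\mathrm{Cl}$, let $n(a_L,\mathrm{Cl})$ count the $r$-tuples of such
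classes, one for each $i$, whose product with $\{a_L\}$ lies in $\mathrm{Cl}$.
Let $n_{C,f}$ be the maximum of
$\sum_{\mathrm{Cl}}\max_{a_L}n(a_L,\mathrm{Cl})$ over $a_J$ and the strong
partitions of $C$. The bound of \cite[Theorem~2]{GYYL} is
\[
 \mincut_{\rm G}(\mN,f)=\min_C\frac{|C|}{\log n_{C,f}}.
\]
The trivial partition shows that $\mincut_{\rm G}\le\mincut_{\rm H}$.

The two-encoder result of \cite{ZYG} rests on the following statement. Let
$(E_y)_{y\in\mathcal Y}$ be a finite family of nonempty finite sets. For
$\alpha\ge1$ its \emph{$\alpha$-covering number} is
\begin{equation}\label{eq:Gamma}
 \Gamma_\alpha=\min\Big\{\sum_{P\subseteq\mathcal Y}\lambda_P
 \Big|\bigcup_{y\in P}E_y\Big|^\alpha:\ \lambda_P\ge0,\
 \sum_{P\ni y}\lambda_P\ge1\ \text{ for all }y\Big\}.
\end{equation}
Define the size of a subset of $\mathcal Y^k$ to be the cardinality of the union
of the sets $E_{y_1}\times\dots\times E_{y_k}$ over its members. Let $\pi_t(k)$
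be the minimum, over partitions of $\mathcal Y^k$ into at most $t$ parts, of the
largest size of a part. By \cite[Theorem~2]{ZYG},
\begin{equation}\label{eq:ZYG}
 \sup_{\alpha\ge1}(\Gamma_\alpha^k/t)^{1/\alpha}\le\pi_t(k)\le
 \epsilon_k\sup_{\alpha\ge1}(\Gamma_\alpha^k/t)^{1/\alpha},
\end{equation}
where $\epsilon_k$ does not depend on $t$ and $\epsilon_k^{1/k}\to1$.

The following networks extend the two-encoder system. A \emph{nested network}
has relays $v_1,\dots,v_m$ and nonempty sets
$S_1\subseteq\dots\subseteq S_m=S$. Each source in $S_j$ is joined to $v_j$ by
$\ell$ parallel edges, $v_j$ is joined to $\rho$ by $c_j\ge1$ parallel edges,
and there are no other edges.

\begin{example}\label{ex:table}
Let $m,d\ge2$ and $q=d^d$, and let $\mA$ be the set of all tables
$[d]^{m-1}\to[q]$. There are $m$ sources. The first supplies a table $x_1$. For
$j\ge2$, the symbol $x_j$ specifies an index $i_j\in[d]$ through a fixed
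surjection $\mA\to[d]$. The target function is the entry
\[
 f(x)=x_1(i_2,\dots,i_m).
\]
Take the nested network with $S_j=\{\sigma_1,\dots,\sigma_j\}$, $c_j=d^{m-j}$
and $\ell=md^m$.

The function has only $q$ values, and the sink has more than $d^{m-1}$ incoming
edges. But $v_j$ knows only that the answer is one of $d^{m-j}$ entries, so all
its edges together are about as useful as the single edge of $v_m$. A bound that
pools the edges of two relays misses this loss. For $m\ge3$, any division of
$\ein(\rho)$ into two encoders pools some of them.
\end{example}

\section{Layered Cut-Set Bound}
\label{sec:bound}

We now define a bound that keeps any number of groups of edges apart.

\subsection{Layered Cuts}

The first step is to describe what a cut must convey. Lemma~\ref{lem:HTYG} can
be applied repeatedly, because one residual function may reveal the side inputs
needed for the next.

\begin{definition}\label{def:dec}
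Let $C$ be a cut set and let $\Omega\subseteq\mA^S$ be nonempty. A map $F$ on
$\Omega$ is \emph{$C$-decodable} if $F=(\phi_{D_1},\dots,\phi_{D_r})$ for
distinct cut sets $D_1,\dots,D_r\subseteq C$ with the following property: for
each $i$, on $\Omega$, the vector $x_{J_{D_i}}$ is a function of
$(\phi_{D_1}(x),\dots,\phi_{D_{i-1}}(x))$. For $i=1$ this means that
$x_{J_{D_1}}$ is constant on $\Omega$.
\end{definition}

For instance, if $I_C=S$ then $f=\phi_C$ is $C$-decodable on $\mA^S$.

\begin{lemma}\label{lem:dec}
If $F$ is $C$-decodable on $\Omega$, then in every code that computes $f$, the
words $g_C(\bx)$ determine $F(\bx)$ for $\bx\in\Omega^k$.
\end{lemma}
\begin{IEEEproof}
Let $\bx,\bx'\in\Omega^k$ satisfy $g_C(\bx)=g_C(\bx')$. If the first $i-1$
components of $F$ agree on the two blocks, then
$\bx_{J_{D_i}}=\bx'_{J_{D_i}}$. Lemma~\ref{lem:HTYG} for $D_i$ then shows that
the $i$th component agrees as well.
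\end{IEEEproof}

\begin{definition}
A \emph{layered cut} $\mL=(C_1,\dots,C_m;\Omega,F)$ consists of an ordered
partition of a cut set $C$ into nonempty \emph{layers} $C_1,\dots,C_m$ and a
$C$-decodable map $F$ on a set $\Omega$. We put
\[
 c_j=|C_j|,\qquad S_j=K_{C_1\cup\dots\cup C_j}\quad(j<m),\qquad S_m=S,
\]
and $\Omega_j=\{x_{S_j}:x\in\Omega\}$.
\end{definition}

The layers need not be cut sets, and no relation between them is required.

\begin{definition}[The game]\label{def:game}
Fix a layered cut $\mL$ and a positive integer $N$. An adversary and a coder
build a joint distribution of $Y_1,W_1,\dots,Y_{m-1},W_{m-1},Y_m$. Write
$W^j=(W_1,\dots,W_j)$, and let $Y_0$ and $W^0$ be empty. Round $j=1,\dots,m$
has the following moves.
\begin{enumerate}
\item The adversary chooses the conditional distribution of $Y_j\in\Omega_j$
given $(Y_{j-1},W^{j-1})$. The restriction of $Y_j$ to the previous source set
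must equal $Y_{j-1}$.
\item If $j<m$, the coder chooses the conditional distribution of $W_j\in[N]$
given $(Y_j,W^{j-1})$.
\end{enumerate}
Each player knows all the distributions chosen earlier. The costs of the rounds
are
\[
 r_j=I(W_j;Y_j\mid W^{j-1})\quad(j<m),\qquad r_m=H(F(Y_m)\mid W^{m-1}).
\]
The adversary maximizes, and the coder minimizes, the payoff $\max_jr_j/c_j$.
We denote the value of the game by $\nu_N(\mL)$ and put
$\nu(\mL)=\inf_N\nu_N(\mL)$.
\end{definition}

The moves range over compact sets and the payoff is continuous, so optimal
strategies exist. The game involves one copy of the input and no block length.

\subsection{Upper Bound}

Define
\[
 \lcut_m(\mN,f)=\min_{\mL}\frac1{\nu(\mL)},
\]
where $\mL$ ranges over the finitely many layered cuts with at most $m$ layers.
Let $\lcut(\mN,f)$ be the same minimum over all layered cuts.

\begin{theorem}\label{thm:main}
Every network $\mN$ and target function $f$ satisfy
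\[
 \mC(\mN,f)\le\lcut(\mN,f)\le\lcut_1(\mN,f)
 \le\mincut_{\rm G}(\mN,f)\le\mincut_{\rm H}(\mN,f).
\]
\end{theorem}

The theorem rests on an exact operational meaning of $\nu(\mL)$. A
\emph{$(k,\tau)$ scheme} for $\mL$ is a list of maps $\gamma_j$ on $\Omega_j^k$,
$j\in[m]$, such that $\gamma_j$ takes at most $|\mA|^{k\tau c_j}$ values and
$(\gamma_j(\bx_{S_j}):j\in[m])$ determines $F(\bx)$ for $\bx\in\Omega^k$. The
next lemma is proved in Appendix~\ref{app:coding}.

\begin{lemma}\label{lem:coding}
Let $\mL$ be a layered cut.
\begin{enumerate}
\item If a $(k,\tau)$ scheme exists for some $k$, then $\nu(\mL)\le\tau$.
\item If $\tau>\nu(\mL)$, then a $(k,\tau)$ scheme exists for all sufficiently
large $k$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take a $(k,n)$ code that computes $f$, and let $\tau=\frac nk\log|\mB|$ be the
reciprocal of its rate. For any layered cut, $g_{C_j}$ depends only on
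$\bx_{S_j}$ and takes at most $|\mB|^{nc_j}=|\mA|^{k\tau c_j}$ values. By
Lemma~\ref{lem:dec} these maps form a $(k,\tau)$ scheme. Lemma~\ref{lem:coding}
gives $1/\tau\le1/\nu(\mL)$, which proves the first inequality.

It remains to show that $\lcut_1\le\mincut_{\rm G}$. With one layer the coder
has no move, so
\begin{equation}\label{eq:one}
 \nu(C;\Omega,F)=\frac{\log|F(\Omega)|}{|C|}.
\end{equation}
Choose $a_J$ and a strong partition $\{D_1,\dots,D_r\}$ attaining $n_{C,f}$. For
each class $\mathrm{Cl}$ choose a maximizing $a_L=a_L(\mathrm{Cl})$. For each
tuple counted by $n(a_L,\mathrm{Cl})$, choose one input $x$ representing it,
with $x_J=a_J$ and $x_L=a_L(\mathrm{Cl})$. These inputs form a set $\Omega$ of
size $n_{C,f}$.

Let $F=(\phi_C,\phi_{D_1},\dots,\phi_{D_r})$, or $F=\phi_C$ if $r=1$. On
$\Omega$ the vector $x_J$ is constant, and $\phi_C$ determines $\mathrm{Cl}$ and
hence $x_L$. Since the partition is strong, $J_{D_i}\subseteq J\cup L$. Thus $F$
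is $C$-decodable. If two members of $\Omega$ have the same value of $F$, they
share $\mathrm{Cl}$ and $a_L$, and equality of $\phi_{D_i}$ makes their
restrictions to $I_{D_i}$ equivalent for every $i$. They therefore represent the
same tuple and coincide. So $|F(\Omega)|=n_{C,f}$, and \eqref{eq:one} finishes
the proof.
\end{IEEEproof}

\begin{example}
Consider the arithmetic sum $x_1+x_2$ of two bits over the nested network with
$S_1=\{\sigma_1\}$, $c_1=1$ and $c_2=2$. Use the layers $\eout(v_1)$ and
$\eout(v_2)$, with $F=f$, and put $\theta=\log_23-1$.

The adversary makes $x_1$ uniform. Given $W_1=w$, let $\beta\le1/2$ be the
smaller of the two conditional probabilities of $x_1$. If $\beta\ge1/3$, the
adversary can choose $x_2$ so that the sum is uniform on three values. If
$\beta<1/3$, the adversary can give the sum entropy $h(\beta)+1-\beta$. In both
cases the entropy is at least $1+\theta h(\beta)$; in the second this follows
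from the concavity of $h$ and $(1-\theta)h(1/3)>1/3$. Hence
$r_2\ge1+\theta(1-r_1)$, and the payoff is at least $(1+\theta)/(2+\theta)$.
This gives $\mC\le\log_36$, the converse first proved in \cite{GZ}. Note that
the adversary's second move depends on $w$.
\end{example}

\subsection{Simplification of the Upper Bound}

The infimum over $N$ can be truncated with an explicit error, and games with two
layers reduce to the covering numbers \eqref{eq:Gamma}.

\begin{theorem}\label{thm:simple}
Let $\mL$ be a layered cut.
\begin{enumerate}
\item If $K\ge3$ is an integer and $N=(K+1)^{|\Omega|}$, then
\[
 \nu(\mL)\le\nu_N(\mL)\le\nu(\mL)+\frac{|\Omega|\log K}{K}.
\]
\item Suppose that $\mL$ has two layers. Let $\Gamma_\alpha$ be the covering
numbers of the sets $E_y=\{F(x):x\in\Omega,\ x_{S_1}=y\}$, $y\in\Omega_1$. Then
\[
 \nu(\mL)=\sup_{\alpha\ge1}\frac{\log\Gamma_\alpha}{c_1+\alpha c_2}.
\]
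\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part 1) is proved in Appendix~\ref{app:card}. For 2), the map $\gamma_1$ of a
scheme partitions $\Omega_1^k$, and $\gamma_2$ has to identify $F(\bx)$ among
the values compatible with the part. So a $(k,\tau)$ scheme exists exactly when
$\pi_t(k)\le|\mA|^{k\tau c_2}$ for $t=\lfloor|\mA|^{k\tau c_1}\rfloor$. By
\eqref{eq:ZYG}, this implies $\log\Gamma_\alpha\le\tau(c_1+\alpha c_2)$ for all
$\alpha\ge1$. Conversely, by \eqref{eq:ZYG} again, these inequalities yield a
$(k,\tau')$ scheme for each $\tau'>\tau$ and all large $k$. Now apply
Lemma~\ref{lem:coding}.
\end{IEEEproof}

The number $\nu_N$ is an alternating maximum and minimum of an explicit
continuous function on a product of simplices, so it can be approximated on a
grid. By 1), $\lcut(\mN,f)$ is therefore computable to any accuracy, although
we make no claim of efficiency. By 2), $\lcut_2$ is what results from applying
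the converse of \cite{ZYG} to every cut set and every decodable map.

\subsection{Tightness}

By Theorem~\ref{thm:main}, the new bound is tight whenever one of the earlier
general bounds is. This covers single sources, multi-edge trees, the identity
function and sums over a finite field \cite{HTYG}. We now give a further class
on which it is tight, and then measure the gain.

\subsubsection{Nested Networks}

For a nested network let
\[
 \mL^*=(\eout(v_1),\dots,\eout(v_m);\mA^S,f).
\]

\begin{theorem}\label{thm:nested}
Let $\mN$ be a nested network with $m$ relays and let $f$ be any target
function. If $\ell\,\nu(\mL^*)\ge1$, then
\[
 \mC(\mN,f)=\lcut_m(\mN,f)=\lcut(\mN,f)=\frac1{\nu(\mL^*)}.
\]
\end{theorem}
\begin{IEEEproof}
Let $\tau>\nu(\mL^*)$. For large $k$, take a $(k,\tau)$ scheme from
Lemma~\ref{lem:coding} and put $n=\lceil k\tau/\log|\mB|\rceil$. Since
$\ell\tau\ge1$, every source can forward its column to each of its relays in
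$n$ uses. Relay $v_j$ sends $\gamma_j(\bx_{S_j})$ over its $c_j$ edges, and the
sink recovers $f(\bx)$. The rates tend to $1/\tau$, so
$\mC(\mN,f)\ge1/\nu(\mL^*)$. Theorem~\ref{thm:main} gives the reverse
inequalities.
\end{IEEEproof}

The hypothesis says that the source edges are not the bottleneck. Every scheme
for $\mL^*$ has $\tau\sum_jc_j\ge\log|f(\mA^S)|$, so the hypothesis holds
whenever $\ell\ge\sum_jc_j/\log|f(\mA^S)|$. The case $m=2$ of the theorem is due
to \cite{ZYG}, in the form given in Theorem~\ref{thm:simple}.

\subsubsection{The Gain From Each Layer}

Large gaps between the capacity and a cut-set quantity were already exhibited
in \cite{Appuswamy11}. The next theorem shows that such a gap occurs between
any two consecutive levels of our bound, on a network where the higher level is
exact.

\begin{theorem}\label{thm:gap}
For all $m,d\ge2$, the problem $(\mN,f)$ of Example~\ref{ex:table} satisfies
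\[
 \mC(\mN,f)=\lcut_m(\mN,f)\le\frac{2m^2}{d}\,\lcut_{m-1}(\mN,f).
\]
\end{theorem}
\begin{IEEEproof}
In this proof we use base $q$, which multiplies all game values by $d^{m-1}$.
Let $T_j=x_1(i_2,\dots,i_j,\cdot)$ be the subtable with $c_j=d^{m-j}$ entries.
Thus $T_1=x_1$ and $T_m=f(x)$.

We first show that $\nu(\mL^*)\ge1/m$, by iterating the standard argument for
the index function (see, e.g., \cite{KNR}). The adversary makes the table
uniform, and makes each index uniform and independent of all earlier variables.
Put
\[
 b_j=\frac1{c_j}H(T_j\mid W^{j-1},i_2,\dots,i_j).
\]
Then $b_1=1$ and $b_m\le r_m$. For $j<m$, the subtable $T_{j+1}$ is a uniformly
chosen one of the $d$ slices of $T_j$. Subadditivity of entropy gives
\[
 b_{j+1}\ge\frac1{c_j}H(T_j\mid W^j,i_2,\dots,i_j)\ge b_j-\frac{r_j}{c_j},
\]
where the last step holds because $(T_j,i_2,\dots,i_j)$ is a function of $Y_j$.
Hence $\sum_jr_j/c_j\ge1$, and the payoff is at least $1/m$. In base $|\mA|$
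this gives $\ell\,\nu(\mL^*)\ge d$, so Theorem~\ref{thm:nested} applies.

It now suffices to show that $\nu(\mL)\le2m/d$ for every layered cut $\mL$ with
fewer than $m$ layers. Let $C$ be its cut set. The coder will announce certain
functions of the input, which together determine $F$. The cost of a round is
then at most the entropy of the announcements assigned to it. This also holds in
the last round, where no announcement is actually made.

Each index is announced in the first round in which its source is available.
This costs at most $(m-1)\log_qd=(m-1)/d$ in any round. Consider a component
$\phi_D$ of $F$ with $\sigma_1\notin I_D$. Either $\sigma_1\notin K_D$, and
$\phi_D$ depends only on the indices, or $\sigma_1\in J_D$, and the table is
determined by the earlier components. By induction, $F$ is a function of the
indices and of the components $\phi_D$ with $\sigma_1\in I_D$.

Suppose that $C$ contains all $\ell$ edges from $\sigma_1$ to some relay. One
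layer then contains at least $\ell/m=d^m$ of them. In that round the coder
announces the whole table, at a cost of at most $1/d$ per edge.

Suppose that $C$ contains no such bundle. Then $D\subseteq C$ and
$\sigma_1\in I_D$ force $\ein(\rho)\subseteq D$, and hence $\phi_D=f$. If
$\ein(\rho)\not\subseteq C$, no further announcement is needed. Otherwise,
assign to each relay $v_j$ a layer containing at least $c_j/m$ of its outgoing
edges. Two relays $v_i,v_j$ with $i<j$ receive the same layer. This layer has at
least $c_i/m\ge dc_j/m$ edges, and $\sigma_1,\dots,\sigma_j$ are available in
its round. There the coder announces $T_j$, at a cost of at most $m/d$ per edge.
Together with the indices, $T_j$ determines $f$.

In every case the payoff is at most $(2m-1)/d$.
\end{IEEEproof}

Taking $m=2$ shows that $\mincut_{\rm G}$ can exceed the new bound by an
arbitrarily large factor with only two sources. Taking $m=3$ shows the same for
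$\lcut_2$, which incorporates both \cite{GYYL} and \cite{ZYG}.

\section{Further Comments}
\label{sec:further}

We do not claim that Theorem~\ref{thm:main} is tight for all networks. It
examines one cut at a time, and the constraints from different cuts can also be
combined. We carry this out for the reverse butterfly network $\mN_{\rm rb}$ of
Fig.~\ref{fig:rb}, with $\mA=\mB=\{0,1\}$ and $f=\max$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.85cm,>=latex]
\node[vertex,label=above:$\sigma_1$] (s1) at (-2,0) {};
\node[vertex,label=above:$\sigma_2$] (s2) at (2,0) {};
\node[vertex] (a) at (0,-1) {};
\node[vertex] (b) at (0,-2.2) {};
\node[vertex] (l) at (-2,-3.2) {};
\node[vertex] (r) at (2,-3.2) {};
\node[vertex,label=below:$\rho$] (t) at (0,-4.2) {};
\draw[->] (s1)--(l) node[midway,left] {$A$};
\draw[->] (s2)--(r) node[midway,right] {$A'$};
\draw[->] (s1)--(a) node[midway,above] {$B$};
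\draw[->] (s2)--(a) node[midway,above] {$B'$};
\draw[->] (a)--(b) node[midway,right] {$M$};
\draw[->] (b)--(l);
\draw[->] (b)--(r);
\draw[->] (l)--(t) node[midway,below] {$U$};
\draw[->] (r)--(t) node[midway,below] {$U'$};
\end{tikzpicture}
\caption{The reverse butterfly network, with names for the words on its edges.
The word $M$ is a function of $(B,B')$, the word $U$ is a function of $(A,M)$,
and $U'$ is a function of $(A',M)$.}
\label{fig:rb}
\end{figure}

Here $\mincut_{\rm G}=2$, and no code has rate exactly $2$
\cite[Theorem~6]{GYYL}. The question in \cite{GYYL} of whether
$\mincut_{\rm G}$ can always be approached was answered negatively in \cite{GZ}
with a different example. We know of no earlier answer for $\mN_{\rm rb}$
itself.

\begin{theorem}\label{thm:rb}
For the binary maximum over the reverse butterfly network,
\[
 5/3\le\mC(\mN_{\rm rb},\max)<1.98.
\]
\end{theorem}
\begin{IEEEproof}
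The upper bound is proved in Appendix~\ref{app:rb}. For the lower bound, let the
sources hold $x,x'\in\{0,1\}^5$, and put $z_t=\max(x_t,x'_t)$. Use the words
\begin{align*}
 A&=(x_1,x_2,x_3), & A'&=(x'_1,x'_2,x'_3),\\
 B&=(x_1,x_4,x_5), & B'&=(x'_2,x'_4,x'_5),
\end{align*}
and forward $M=(x_1\oplus x'_2,z_4,z_5)$ to both sides. The left node recovers
$x'_2$ and sends $U=(z_2,x_3,z_4)$. The right node recovers $x_1$ and sends
$U'=(z_1,x'_3,z_5)$. The sink obtains $z_1,\dots,z_5$, so this is a $(5,3)$ code
that computes the maximum.
\end{IEEEproof}

The exact capacity of this example remains open.

\appendices

\section{Proof of Lemma~\ref{lem:coding}}
\label{app:coding}

\begin{IEEEproof}[Proof of 1)]
We turn a $(k,\tau)$ scheme into a strategy for the coder. During the game the
coder constructs random blocks $\bY_j\in\Omega_j^k$, each extending the previous
one. Write $\bY_{j,t}$ for row $t$ of $\bY_j$ and $\bY_{j,<t}$ for the rows
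before it. Put
\[
 M_j=\gamma_j(\bY_j),\qquad M^j=(M_1,\dots,M_j),\qquad
 V_{j,t}=(t,M^j,\bY_{j,<t}),
\]
with $V_{0,t}=t$. Note that $V_{j,t}$ determines $V_{i,u}$ whenever $i\le j$ and
$u\le t$. The possible values of the $V_{j,t}$ form a finite set that depends
only on the scheme. We identify this set with a subset of $[N]$.

Let $T$ be uniform on $[k]$ and independent of the blocks. We maintain the
following property:
\begin{equation}\label{eq:invariant}
 (Y_j,W_1,\dots,W_j)\ \text{has the law of}\
 (\bY_{j,T},V_{1,T},\dots,V_{j,T}).
\end{equation}
Suppose that the adversary plays the conditional distribution $Q_j$ in round
$j$. For each $t$, draw
\[
 \bY_{j,t}\sim Q_j(\,\cdot\mid\bY_{j-1,t},V_{1,t},\dots,V_{j-1,t}),
\]
using fresh independent randomness $\xi_{j,t}$. In round $1$ this means that the
rows are i.i.d. If $j<m$, the coder replies with the conditional law of
$V_{j,T}$ given $(\bY_{j,T},V_{1,T},\dots,V_{j-1,T})$. This preserves
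\eqref{eq:invariant}.

The rows $\bY_{j,<t}$ are functions of $V_{j-1,t}$ and
$\xi_{j,1},\dots,\xi_{j,t-1}$. The latter variables are independent of
$(\bY_{j-1},\xi_{j,t})$, which determines both $V_{j-1,t}$ and $\bY_{j,t}$.
Hence $\bY_{j,<t}$ and $\bY_{j,t}$ are conditionally independent given
$V_{j-1,t}$. Since $\bY_{j,<t}$ contains $\bY_{j-1,<t}$, we obtain
\begin{equation}\label{eq:markov}
 \Pr(\bY_{j,t}=y\mid V_{j-1,t})=\Pr(\bY_{j,t}=y\mid M^{j-1},\bY_{j,<t}).
\end{equation}

For $j<m$, equations \eqref{eq:invariant} and \eqref{eq:markov} give
\begin{align*}
 kr_j&=\sum_t\big[H(\bY_{j,t}\mid V_{j-1,t})-H(\bY_{j,t}\mid V_{j,t})\big]\\
 &=\sum_t\big[H(\bY_{j,t}\mid M^{j-1},\bY_{j,<t})
              -H(\bY_{j,t}\mid M^j,\bY_{j,<t})\big]\\
 &=I(M_j;\bY_j\mid M^{j-1})\le H(M_j)\le k\tau c_j .
\end{align*}
For $j=1$ we have used that $\bY_{1,T}$ is independent of $T$. In the last round,
\begin{align*}
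 kr_m&=\sum_tH(F(\bY_{m,t})\mid M^{m-1},\bY_{m,<t})\\
 &\le\sum_tH(F(\bY_{m,t})\mid M^{m-1},F(\bY_{m,<t}))\\
 &=H(F(\bY_m)\mid M^{m-1})\le H(M_m)\le k\tau c_m,
\end{align*}
because $M^m$ determines $F(\bY_m)$. The payoff is thus at most $\tau$ against
every adversary.
\end{IEEEproof}

\begin{IEEEproof}[Proof of 2)]
Choose $N$ with $\nu_N(\mL)<\tau$, and fix an optimal strategy for the coder.
All $O(\cdot)$ and $o(\cdot)$ terms below depend only on $N$, $m$ and $|\mA|^s$,
and are uniform in the input.

We use type covering \cite{CK} in the following form. Let $P$ be a joint type
of length $k$ for variables $(Y,V,W)$, and fix a sequence $\mathbf v$ of type
$P_V$. Then there is a list of at most $k^{O(1)}|\mA|^{kI_P(W;Y|V)}$ sequences
such that, whenever $(\by,\mathbf v)$ has type $P_{YV}$, some $\bw$ in the list
gives $(\by,\mathbf v,\bw)$ the type $P$. Indeed, choose $\bw$ uniformly subject
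to $(\mathbf v,\bw)$ having type $P_{VW}$. It serves a given $\by$ with
probability at least $k^{-O(1)}|\mA|^{-kI_P(W;Y|V)}$. There are only
exponentially many $\by$, so independent choices and a union bound produce the
list. We fix such a list for every $P$ and $\mathbf v$.

Let $\bx\in\Omega^k$ and $\by_j=\bx_{S_j}$. We construct sequences
$\bw_1,\dots,\bw_{m-1}\in[N]^k$ together with a play of the game. The first $j$
steps will depend only on $\by_j$. The joint type of $(\by_j,\bw^j)$ will be
within $O(1/k)$, in total variation, of the law of $(Y_j,W^j)$ in the play.

In step $j$, let the adversary play the empirical conditional distribution of
$\by_j$ given $(\by_{j-1},\bw^{j-1})$. On arguments that do not occur, complete
it in a fixed legal way. Applying one conditional distribution to two laws does
not increase their distance. So the type of $(\by_j,\bw^{j-1})$ is within
$O(1/k)$ of the law of $(Y_j,W^{j-1})$.

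If $j<m$, apply the coder's reply to this type and round the counts. This gives
a joint type $P_j$ that extends the type of $(\by_j,\bw^{j-1})$ and is within
$O(1/k)$ of the law of $(Y_j,W^j)$. Let $\bw_j$ be the first sequence serving
$\by_j$ in the list for $P_j$ and $\bw^{j-1}$. Define $\gamma_j(\by_j)$ to
consist of $P_j$ and the position of $\bw_j$ in that list.

Finally, let $\gamma_m(\bx)$ consist of the joint type $P_m$ of
$(F(\bx),\bw^{m-1})$ and the position of $F(\bx)$ among the sequences having
this joint type with $\bw^{m-1}$. There are at most
$|\mA|^{kH_{P_m}(F|W^{m-1})}$ such sequences.

From $\gamma_1,\dots,\gamma_m$ one recovers $\bw_1,\dots,\bw_{m-1}$ in turn, and
then $F(\bx)$. There are $k^{O(1)}$ types. Entropy is uniformly continuous on
our fixed alphabets, so each position sent by $\gamma_j$ is at most
$|\mA|^{k(r_j+o(1))}$, where $r_j$ is the cost in the corresponding play. Every
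such play has $r_j\le c_j\nu_N(\mL)$. Hence $\gamma_j$ takes at most
$|\mA|^{k\tau c_j}$ values when $k$ is large.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:simple}, Part 1)}
\label{app:card}

Put $\epsilon=|\Omega|(\log K)/K$. Divide the distributions on $\Omega_j$ into
cells according to the values $\lfloor KP(y)\rfloor$, $y\in\Omega_j$. There are
at most $N$ cells, and they are convex. Within a cell each term
$-P(y)\log P(y)$ varies by at most $(\log K)/K$, so the entropy varies by at most
$\epsilon$.

Fix any $N'$. We show that $\nu_N\le\nu_{N'}+\epsilon$, which suffices. The
coder privately follows an optimal strategy for the game with alphabet $[N']$.
Denote its auxiliary variables by $V_j$ and its costs by $r'_j$. Let $W_j$ be
the cell containing the conditional distribution of $Y_j$ given $V^j$. In the
actual game the coder plays the conditional law of $W_j$ given
$(Y_j,W^{j-1})$. Since $W^j$ is a function of $V^j$, each move of the actual
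adversary is also a legal move in the private game. By induction, $(Y_j,W^j)$
has the same law in the two games.

The distribution of $Y_j$ given $W_j=w$ is a mixture of distributions in the
cell $w$, so it lies in that cell. Therefore
\[
 I(V^j;Y_j\mid W^j)\le H(Y_j\mid W_j)-H(Y_j\mid V^j)\le\epsilon .
\]
The adversary generates $Y_{j+1}$ from $(Y_j,W^j)$ alone, so also
$I(V^j;Y_{j+1}\mid W^j)\le\epsilon$. For $j<m$ it follows that
\[
 r_j\le I(V^j;Y_j\mid W^{j-1})
 =I(V^{j-1};Y_j\mid W^{j-1})+I(V_j;Y_j\mid V^{j-1})\le\epsilon+r'_j .
\]
In the last round,
\[
 r_m=H(F(Y_m)\mid V^{m-1})+I(V^{m-1};F(Y_m)\mid W^{m-1})\le r'_m+\epsilon .
\]
As every $c_j\ge1$, the payoff is at most $\nu_{N'}+\epsilon$.\hfill\IEEEQED

\section{Proof of the Upper Bound in Theorem~\ref{thm:rb}}
\label{app:rb}

Complementing all bits turns the maximum into the product, so consider a $(k,n)$
code that computes the product. Put
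\[
 p=\frac35,\qquad \eta=h(p),\qquad \lambda=\frac1{\log_26},\qquad
 \kappa=\frac65\big(1-\lambda h(5/6)\big).
\]
We first prove a scalar inequality. It is used in the manner of Mrs.\ Gerber's
lemma \cite{WZ}.

\begin{lemma}\label{lem:scalar}
For $0\le\beta\le1$ we have $h(p\beta)\ge\lambda h(\beta)+\kappa\beta$.
\end{lemma}
\begin{IEEEproof}
On $(0,1)$, the derivative of $[h(p\beta)-\lambda h(\beta)]/\beta$ is
\[
 \frac{\log_2(1-p\beta)-\lambda\log_2(1-\beta)}{\beta^2}.
\]
It has the sign of $1-p\beta-(1-\beta)^\lambda$, which is strictly convex and
vanishes at $0$ and $5/6$. So the quotient is smallest at $\beta=5/6$, where it
equals $\kappa$. The endpoints follow by continuity.
\end{IEEEproof}

Let the two source blocks $X,X'$ be independent, with i.i.d.\ bits equal to $1$
with probability $p$. Let $Z$ be their coordinatewise product. Name the words as
in Fig.~\ref{fig:rb}; each has entropy at most $n$. The \emph{mirror image} of a
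statement is obtained by exchanging primed and unprimed variables.

Let $T$ be the set of $t\in[k]$ for which some block $x'$ of $\sigma_2$ produces
the word $B'$ and has $x'_t=1$. Thus $T$ is a function of $B'$, and $Z$ vanishes
outside $T$. Define $T'$ from $B$ in the same way. We claim that
\begin{equation}\label{eq:rb0}
 (U,M,B')\ \text{determines}\ X_T.
\end{equation}
Indeed, for $t\in T$ choose such a block $x'$, depending only on $B'$ and $t$.
Replacing $X'$ by $x'$ leaves $B'$, $M$ and $U$ unchanged. The new word $U'$ can
be calculated from $x'$ and $M$, and the $t$th output of the sink is then $X_t$.

\emph{The edges entering the sink.}
The pair $(U,U')$ determines $Z$. By \eqref{eq:rb0} and its mirror image, it
also determines $(X_T,X'_{T'})$ once $(B,B')$ is given. The blocks $X$ and $X'$
remain independent given $(B,B')$. Hence
\[
 2n\ge H(U,U')\ge I(Z;B,B')+H(X_T\mid B,B')+H(X'_{T'}\mid B,B').
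\]
Since $B$ and $B'$ are independent, $I(Z;B,B')\ge I(Z;B)+I(Z;B')$. Also
$H(Z)=kh(p^2)$, $H(Z\mid B')\le\E|T|$ and $H(Z\mid B)\le\E|T'|$. We obtain
\begin{equation}\label{eq:rb1}
 2n\ge2kh(p^2)-\E|T|-\E|T'|+H(X_T\mid B,B')+H(X'_{T'}\mid B,B').
\end{equation}

\emph{The middle edge.}
We have
\[
 n\ge H(M\mid A,A')=I(M;X'\mid A,A')+H(M\mid A,X').
\]
The triple $(A,A',M)$ determines $Z$, and $A$ is independent of $X'$. So the
first term is at least
\[
 I(Z;X'\mid A,A')=I(Z,A;X'\mid A')\ge I(Z;X'\mid A')=H(Z\mid A')-kp\eta .
\]
By \eqref{eq:rb0}, the second term is at least
$H(X_T\mid A,X')=H(X_T\mid A,B')$. Thus
\begin{equation}\label{eq:rb2}
 n\ge H(Z\mid A')-kp\eta+H(X_T\mid A,B').
\end{equation}

\emph{The edges leaving a source.}
Setting the second source to all ones shows that $(A,B)$ determines $X$. Hence
$I(A;B)\le2n-k\eta$. For a fixed set $P\subseteq[k]$,
\[
 I(X_P;A)+I(X_P;B)\le I(X_P;A,B)+I(A;B)\le\eta|P|+I(A;B).
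\]
Since $B'$ is independent of $X$, we may take $P=T$ and average over $B'$. This
gives
\begin{equation}\label{eq:rb3}
 H(X_T\mid A,B')+H(X_T\mid B,B')\ge\eta\,\E|T|+k\eta-2n.
\end{equation}

Next let $\beta_t=\Pr(X'_t=1\mid A',X'_{<t})$, so that $\E\beta_t=p$. The chain
rule and Lemma~\ref{lem:scalar} give
\begin{align}
 H(Z\mid A')&\ge\sum_tH(Z_t\mid A',X_{<t},X'_{<t})=\sum_t\E\,h(p\beta_t)\notag\\
 &\ge\lambda H(X'\mid A')+\kappa pk\ \ge\ \lambda(k\eta-n)+\kappa pk.
 \label{eq:rb4}
\end{align}

\emph{Conclusion.}
Add \eqref{eq:rb1} to \eqref{eq:rb2}, \eqref{eq:rb3}, \eqref{eq:rb4} and the
mirror images of these three inequalities. All conditional entropies cancel.
The sets $T$ and $T'$ contribute $(\eta-1)(\E|T|+\E|T'|)\ge2k(\eta-1)$. Dividing
by $2$, we get
\[
 (4+\lambda)n\ge k\big[h(p^2)-1+(2-p+\lambda)\eta+\kappa p\big].
\]
Here $h(p^2)>0.9426$, $\eta>0.9709$, $0.3868<\lambda<0.3869$ and
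$h(5/6)<0.6501$, so that $\kappa p>0.5389$. The bracket therefore exceeds
$2.2163$. Every code has $k/n<4.3869/2.2163<1.9794$, and the capacity is less
than $1.98$.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{Appuswamy11}
R.~Appuswamy, M.~Franceschetti, N.~Karamchandani, and K.~Zeger, ``Network coding
for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
arXiv:0912.2820.

\bibitem{HTYG}
C.~Huang, Z.~Tan, S.~Yang, and X.~Guang, ``Comments on cut-set bounds on network
function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
arXiv:1501.01084.

\bibitem{Kowshik12}
H.~Kowshik and P.~R. Kumar, ``Optimal function computation in directed and
undirected graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
arXiv:1105.0240.

\bibitem{GYYL}
X.~Guang, R.~W. Yeung, S.~Yang, and C.~Li, ``Improved upper bound on the network
function computing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
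arXiv:1710.02252.

\bibitem{GYZ25}
X.~Guang, J.~Yang, and R.~Zhang, ``Uniquely-decodable coding for zero-error
network function computation,'' arXiv:2509.10775, 2025.

\bibitem{ZF26}
Q.~Zhou and F.-W. Fu, ``Coding bounds for robust network function computation,''
arXiv:2612.13139, 2026.

\bibitem{GZ}
X.~Guang and R.~Zhang, ``Zero-error distributed compression of binary arithmetic
sum,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024. arXiv:2305.06619.

\bibitem{ZGYNB}
R.~Zhang, X.~Guang, S.~Yang, X.~Niu, and B.~Bai, ``Computation of binary
arithmetic sum over an asymmetric diamond network,'' \emph{IEEE J. Sel. Areas
Inf. Theory}, vol.~5, 2024.

\bibitem{ZYG}
R.~Zhang, J.~Yang, and X.~Guang, ``Asymmetric zero-error distributed function
compression: A set-theoretic approach,'' arXiv:2612.16398, 2026.

\bibitem{AK}
R.~Ahlswede and J.~K\"orner, ``Source coding with side information and a
converse for degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory},
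vol.~21, 1975.

\bibitem{Wyner}
A.~D. Wyner, ``On source coding with side information at the decoder,''
\emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{Berger}
T.~Berger, ``The source coding game,'' \emph{IEEE Trans. Inf. Theory}, vol.~17,
1971.

\bibitem{LCCV}
J.~Liu, T.~A. Courtade, P.~W. Cuff, and S.~Verd\'u, ``A forward-reverse
Brascamp--Lieb inequality: Entropic duality and Gaussian optimality,''
\emph{Entropy}, vol.~20, 2018.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{KNR}
I.~Kremer, N.~Nisan, and D.~Ron, ``On randomized one-round communication
complexity,'' \emph{Comput. Complexity}, vol.~8, 1999.

\bibitem{WZ}
A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences
and applications: Part~I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.

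\end{thebibliography}
\end{document}
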